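\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title[Zeros of the zeta-function in short intervals]{Two-term bounds for the number of zeros of the Riemann zeta-function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M26}

\begin{document}

\begin{abstract}
On the Riemann Hypothesis, Goldston and Gonek showed that the number of zeros with ordinates in $(t,t+h]$ differs from its mean by at most $(\frac12+o(1))\log t/\log\log t$. We replace $\frac12$ by an explicit function of $h\log\log t$, smaller except at a discrete set of values, and we obtain a second term, which improves for long intervals. For short and for long intervals we show that both terms are the best that follow from the explicit formula and the trivial bound for its sum over primes. Our main bound needs only a local density hypothesis in place of the Riemann Hypothesis.
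\end{abstract}

\maketitle

\section{Introduction}

Write $N(t)$ for the number of zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ with $0<\gamma\le t$, and let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$ be taken continuous from the right. For $0<h\le\sqrt t$ the Riemann--von Mangoldt formula gives
\begin{equation}\label{R}
R(t,h):=N(t+h)-N(t)-\frac h{2\pi}\log\frac t{2\pi}=S(t+h)-S(t)+O(1).
\end{equation}
On the Riemann Hypothesis (RH), Littlewood \cite{L} proved $S(t)\ll\log t/\log\log t$, and Goldston and Gonek \cite{GG} proved
\begin{equation}\label{GG}
|R(t,h)|\le\Big(\frac12+o(1)\Big)\frac{\log t}{\log\log t}.
\end{equation}
Carneiro, Chandee and Milinovich \cite{CCM} obtained the constant $\frac14$ for $|S(t)|$, which gives \eqref{GG} again. Carneiro, Chirre and Milinovich \cite{CChM} reduced the $o(1)$ to $O(1/\log\log t)$.

We lower the constant in \eqref{GG} when $h$ has the order $1/\log\log t$, find a second term, and weaken the hypothesis. Call $t$ \emph{good} if the zeros with $\beta>\frac12$ and $|\gamma-t|\le(\log\log t)^2$ all have $\beta\le\frac78$ and number at most $(\log t)^{1/4}/\log\log t$. On RH every large $t$ is good. According to the preprint \cite{O}, which we do not use, the condition $\beta\le\frac78$ always holds.

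For $\lambda>0$ put
\[
r=\lceil\lambda\rceil,\qquad \alpha=\frac2\lambda\tan\frac{\pi(r-\lambda)}2,\qquad \varphi(u)=\pi u+\arctan\alpha u.
\]
Define $u_j$ for $j\in\mathbb Z$ by $\varphi(u_j)=\pi(j-r/2)$, so that $u_0=-\lambda/2$ and $u_r=\lambda/2$, and set
\[
C_+(\lambda)=\sum_{j=0}^{r}\frac\pi{\varphi'(u_j)}-\lambda,\qquad
C_-(\lambda)=\lambda-\sum_{j=1}^{r-1}\frac\pi{\varphi'(u_j)}.
\]
Then
\begin{equation}\label{C}
C_\pm(\lambda)\le1,\qquad C_+(\lambda)+C_-(\lambda)=2\Big(1+\frac{|\sin\pi\lambda|}{\pi\lambda}\Big)^{-1},
\end{equation}
and both inequalities are strict unless $\lambda$ is an integer (see Lemma 2). The second term involves an absolute constant $\kappa$, defined in Lemma 4. With $\gamma_0$ denoting Euler's constant, it satisfies
\begin{equation}\label{kappa}
3.9858\ldots=\log2\pi+\gamma_0+\frac\pi2\le\kappa<4.
\end{equation}

\begin{theorem}
Fix $c>\kappa$, for instance $c=4$. Let $t$ be large, let $0<h\le\sqrt t$, and suppose that $t$ and $t+h$ are good. Put $\Delta=2\log\log t-c$. Then
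\begin{equation}\label{main}
\pm R(t,h)\le C_\pm\Big(\frac{h\Delta}{2\pi}\Big)\frac{\log t}{\Delta}
+O\Big(\min\Big(1,\,h+\frac1\Delta\Big)\frac{\log t}{\Delta^2}\Big).
\end{equation}
\end{theorem}

Thus if $h\sim\pi\lambda/\log\log t$ and $\lambda$ is not an integer, the constant $\frac12$ in \eqref{GG} drops to $\frac12C_\pm(\lambda)$. For $\lambda=\frac12$ the upper bound holds with $0.362$. For $\lambda=\frac32$ the upper and lower bounds hold with $0.426$ and $0.399$. The error term in \eqref{main} is $o(\log t/(\log\log t)^2)$ whenever $h\to0$. Longer intervals are covered by the next result.

\begin{theorem}
Fix $c>\kappa$ and put $\Delta=2\log\log t-c$. If $t$ is large and good, then $|S(t)|\le(\log t)/(2\Delta)$. If RH holds, $h\to\infty$ and $\log h=o(\log t)$, then for large $t$
\begin{equation}\label{long}
|S(t)|+|S(t+h)|\le\frac{\log t}{\Delta+2\log(\pi/2)}.
\end{equation}
\end{theorem}

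\begin{corollary}
Assume RH. For large $t$ and $0<h\le\sqrt t$,
\[
|R(t,h)|\le\frac{\log t}{2\log\log t-4},
\]
and $4$ may be replaced by $3.1$ if $h\to\infty$ and $\log h=o(\log t)$. If $\gamma$ is a large ordinate, of multiplicity $m(\gamma)$, and $\gamma'$ is the next one, then
\[
m(\gamma)\le\frac{\log\gamma}{2\log\log\gamma-4},\qquad \gamma'-\gamma\le\frac\pi{\log\log\gamma-2}.
\]
\end{corollary}

To see this, take $\kappa<c<4$. The bounds for $R(t,h)$ and $m(\gamma)$ follow from Theorem 2 and \eqref{R}, as $2\log(\pi/2)>0.9$. For the gap, apply Theorem 1 with $t=\gamma$ and $h=\pi/(\log\log\gamma-2)$. Here $\lambda=h\Delta/2\pi$ satisfies $\lambda-1\asymp1/\Delta$, so $\lambda-C_-(\lambda)=\pi/(\pi+\alpha)\gg1/\Delta$. Hence $N(t+h)-N(t)\gg\Delta^{-2}\log t$.

We have not improved Littlewood's order of magnitude, nor the constant $\frac12$ uniformly in $h$. Our last theorem shows that either step needs more information about the primes. Let $\cM(L)$ be the set of positive measures $\mu$ on $\mathbb R$ such that $d\mu-du$ has finite total variation and
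\begin{equation}\label{model}
\Big|\frac L{2\pi}\int e^{iuv}\,(d\mu(u)-du)\Big|\le e^{|v|/2}\qquad(v\in\mathbb R).
\end{equation}
If $L=\log t$ and $\frac L{2\pi}\mu$ counts the zeros near $t$, then \eqref{model} is the idealized form of the explicit formula with $n^{-it}$ estimated trivially. Lemma 3 makes this precise. For an interval $I$ put $R_\mu(I)=\frac L{2\pi}(\mu(I)-|I|)$.

\begin{theorem}
Fix $c$ and put $\Delta=2\log L-c$.

{\rm(i)} Let $c<\kappa$ and fix $\lambda_0>0$. Suppose that $\lambda-\lambda_0$ is a non-negative integer, that $L$ is large, and that $h=2\pi\lambda/\Delta$ is sufficiently small. Then there are $\mu\in\cM(L)$ and intervals $I_\pm$ of length $h$ with
\[
\pm R_\mu(I_\pm)=C_\pm(\lambda)\frac L\Delta+O\Big(\frac{hL}{\Delta^2}\Big).
\]

{\rm(ii)} Let $c<\kappa-2\log(\pi/2)$. There are arbitrarily long intervals $I$ such that, for every large $L$, some $\mu\in\cM(L)$ has $R_\mu(I)>L/\Delta$.
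\end{theorem}

So none of $C_\pm$, $\kappa$ and $2\log(\pi/2)$ can be improved within $\cM(L)$. This is a statement about the method, and $S(t)$ itself is expected to be far smaller. Over function fields, however, the analogue of the bound for $m(\gamma)$ is asymptotically attained \cite{U}.

The functions $C_\pm$ come from the extremal majorants and minorants of Donoho and Logan \cite{DL} and Littmann \cite{Li}. On RH, inserting these into the argument of \cite{GG} gives the leading term of \eqref{main}. Our main new step is Lemma 6. It completes the zeros near $t$ to a positive measure that integrates every function of exponential type $\Delta$ exactly, so that no sum over primes remains. Its input is a bound of the kind known for $\zeta'/\zeta$ inside the critical strip \cite{CChM,CG}. Extremal problems related to the one defining $\kappa$ occur in work on the least quadratic non-residue \cite{LLS,CMQR}. For lower order terms on the line $\Re s=1$, see \cite{LLS,DYZZ}.

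\section{Proof of Theorem 1}

When dealing with $\zeta(s)$ we write $L=\log t$ and $\ell=\log L$. We put
\[
\hat\phi(v)=\int\phi(u)e^{-iuv}\,du,\qquad P_x(u)=\frac x{\pi(x^2+u^2)},\qquad K(u)=\Big(\frac{\sin\pi u}{\pi u}\Big)^2.
\]
Integrals without limits are over $\mathbb R$, and implied constants may depend on $c$. The first two lemmas are known. Lemma 1 is the Guinand--Weil formula \cite[Lemma 1]{GG}, which is unconditional.

\begin{lemma}
If $\phi(w)$ is entire and $O((1+|w|)^{-2})$ for $|\Im w|\le1$, then
\begin{multline*}
\sum_\rho\phi\Big(\frac{\rho-1/2}i\Big)=\phi\Big(\frac i2\Big)+\phi\Big(-\frac i2\Big)
+\frac1{2\pi}\int\phi(u)\Big(\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{iu}2\Big)-\log\pi\Big)du\\
-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(\hat\phi(\log n)+\hat\phi(-\log n)\big).
\end{multline*}
\end{lemma}

\begin{lemma}
Let $\chi$ be the characteristic function of an interval with endpoints $\pm\lambda/2$. There are real entire functions $F_\pm$ of exponential type at most $2\pi$ such that, on $\mathbb R$,

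i) $F_-\le\chi\le F_+$ and $\int|F_\pm-\chi|\,du=C_\pm(\lambda)$;

ii) $F_\pm(u_j)=\chi(u_j)$ for $j\ne0,r$;

iii) $F_+(u)-F_-(u)\le2K(u-\lambda/2)+2K(u+\lambda/2)$.
\end{lemma}

For integer $\lambda$ these are Selberg's functions \cite{V}. Otherwise they are the unique extremal functions of \cite{Li}. In the form stated, i) and ii) are the case $E(z)=e^{-i\pi z}$ of \cite[Theorem 5]{CCLM}, and iii) follows from the formula for $F_+-F_-$ in \cite[Theorem 4 and \S1.4.4]{CCLM}. Selberg's functions are at distance $1$ from $\chi$ in $L^1$ for every $\lambda$. When $\lambda$ is not an integer they do not take the values $1$ and $0$ at the endpoints, so they are not extremal. This gives the inequalities in \eqref{C} and their strictness.

Next we pass from zeros to measures. Let $\cM(L,\epsilon)$ be the set of positive measures $\mu$ for which $d\sigma=d\mu-du$ has finite total variation and $f(v)=\frac1{2\pi}\int e^{iuv}d\sigma(u)$ satisfies
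\[
|f(v)|\le(1+\epsilon)X+\epsilon X^{3/4}\quad(v\ge0),\qquad\text{where }X=e^{v/2}/L.
\]
This class is invariant under translation. Let $g(u)=e^{-\delta u^2}$, and let $\mu_t$ be the sum of $(1-g(u))\,du$ and a mass $\frac{2\pi}Lg(\gamma-t)$ at $\gamma-t$ for each zero with $\beta=\frac12$.

\begin{lemma}
Fix $0<\epsilon\le\frac12$ and let $\ell^{-2}\le\delta\le\epsilon$. If $t$ is large and good, then $\mu_t\in\cM(L,\epsilon)$. Moreover, uniformly for $v\ge0$,
\begin{equation}\label{f}
f(v)=-\frac1{2\pi L}\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+it}}\,\hat g(\log n-v)+o(X+X^{3/4}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat g(v)=\sqrt{\pi/\delta}\,e^{-v^2/4\delta}$. Apply Lemma 1 to $\phi(w)=g(w-t)e^{iv(w-t)}$. By Stirling's formula the integral term is $\frac L{2\pi}\hat g(v)+O(\ell)$. The terms $\hat\phi(-\log n)$ contribute $O(1)$. The terms $\phi(\pm i/2)$ and the zeros with $|\gamma-t|>\ell^2$ contribute $o(e^{v/2})$. Since $t$ is good, the remaining zeros off the critical line contribute $o(L^{1/4}e^{3v/8})$. Division by $L$ gives \eqref{f}.

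For $v\ge\ell$, the prime number theorem with relative error $O(1/\log^2x)$ gives
\begin{equation}\label{pnt}
\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\hat g(\log n-v)=(e^{\delta/4}+o(1))e^{v/2}.
\end{equation}
For $v\le\ell$ this sum is $O(\ell e^{v/2})=o(LX^{3/4})$. Hence $\mu_t\in\cM(L,\epsilon)$.
\end{proof}

We now define $\kappa$. For $A>0$, let $\cS(A)$ be the set of analytic functions $W$ on $\Re z>0$ with $|W|\le1$ such that
\[
W(z)=\int_0^\infty k(v)e^{-vz}\,dv\quad(\Re z>\tfrac12),\qquad\text{where }|k(v)|\le e^{v/2}/A.
\]
This set is invariant under vertical translation and under multiplication by constants of modulus one. For $0<x<\frac12$, let $B(x)$ be the supremum of $A^{2x}|W(x)|$ over all $A>0$ and $W\in\cS(A)$.

\begin{lemma}
The function $x^{-1}\log B(x)$ is non-decreasing, and its limit $\kappa$ as $x\to0$ satisfies \eqref{kappa}.
\end{lemma}

\begin{proof}
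Monotonicity follows from the three lines theorem. For the upper bound put
\[
Z(z)=A^{2z}W(z),\qquad\Phi(z)=\frac{2x(x+\frac12)^2}{(z^2-x^2)(z+\frac12)^2}.
\]
The residue of $\Phi$ at $x$ is $1$, so
\[
Z(x)=\frac1{2\pi i}\int_{\Re z=1}Z\Phi\,dz-\frac1{2\pi}\int Z(iy)\Phi(iy)\,dy.
\]
Since $\Phi$ is a positive multiple of a product of factors $1/(z-a)$ with $a$ real, it is the Laplace transform of a function $\phi\ge0$. The first term is therefore $\int_0^\infty k(v)\phi(2\log A-v)\,dv$, which has modulus at most $\Phi(\frac12)=2x(1+2x)/(1-2x)$. The second has modulus at most $\frac1{2\pi}\int|\Phi(iy)|\,dy=1+2x$. Thus $B(x)\le(1+2x)/(1-2x)$ and $\kappa\le4$.

Suppose that $\kappa=4$. Then $B(x)\ge e^{4x}$, so we can choose $Z=Z_x$ with $Z_x(x)>0$ for which both estimates are sharp to within $O(x^3)$. Now $\Phi(iy)=-|\Phi(iy)|\overline{Z_0(iy)}$, where $Z_0(z)=(1+2z)/(1-2z)$. It follows that $\int|\Phi|\,|Z_x-Z_0|^2\,dy\ll x^3$ on the imaginary axis. Hence $Z_x(iy)\to Z_0(iy)$ boundedly and locally in $L^2$. As a tempered distribution, $Z_x(iy)$ is the Fourier transform of $k(v+2\log A)$, a function bounded by $e^{v/2}$, and this property passes to the limit. But $Z_0(iy)=-1+2/(1-2iy)$ is the transform of a measure with an atom. So $\kappa<4$.

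For the lower bound take $0<\theta<\pi/2$ and
\[
k(v)=A^{-1}e^{v/2}\,\Re\exp\big(-\tfrac\pi2e^{i\theta}e^v/A^2\big),
\]
and let $W$ be its Laplace transform. Substituting $u=e^v/A^2$, we see that as $A\to\infty$ the function $A^{2z}W(z)$ tends, uniformly for $0\le\Re z\le x$, to
\[
(\pi/2)^{z-1/2}\,\Gamma(\tfrac12-z)\cos\big(\theta(\tfrac12-z)\big).
\]
At $z=iy$ this has squared modulus $(\cos\theta+\cosh2\theta y)/\cosh\pi y\le1+\cos\theta$. Since $k$ is integrable, the maximum principle gives $W/(1+\cos\theta)\in\cS(A)$ for large $A$. Letting $\theta\to\pi/2$, we obtain
\[
B(x)\ge(\pi/2)^{x-1/2}\,\Gamma(\tfrac12-x)\cos\big(\tfrac\pi4-\tfrac{\pi x}2\big).
\]
At $x=0$ the right side equals $1$ and has derivative $\log2\pi+\gamma_0+\pi/2$.
\end{proof}

To $\mu\in\cM(L,\epsilon)$ we attach the functions
\[
D(z)=\int_0^\infty f(v)e^{-vz}\,dv=\frac1{2\pi}\int\frac{d\sigma(u)}{z-iu},\qquad W=\frac D{1+D}\qquad(\Re z>0).
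\]
Then
\begin{equation}\label{herg}
\int P_\xi(y-u)\,d\mu(u)=1+2\Re D(\xi+iy)=\Re\frac{1+W}{1-W}(\xi+iy).
\end{equation}
Since $\mu$ is positive, $\Re D>-\frac12$ and $|W|<1$.

\begin{lemma}
For $c>\kappa$ there are $x,\epsilon\in(0,\frac14]$ with the following property. If $L$ is large, $\Delta=2\log L-c$ and $\mu\in\cM(L,\epsilon)$, then $\sup_y|W(x+iy)|<e^{-\Delta x}$.
\end{lemma}

\begin{proof}
Choose $x\le\frac14$ with $B(x)<e^{cx}$. Write $f=f_1+f_2$, where $|f_1|\le(1+2\epsilon)X$, $|f_2|\le\epsilon X^{3/4}$, and $f_2=0$ for $X>1$. The Laplace transform $D_2$ of $f_2$ satisfies $|D_2|\le3\epsilon$ for $\Re z\ge0$ and $|D_2|\le8\epsilon L^{-2x}$ for $\Re z=x$.

Put $D_1=(D-D_2)/(1+6\epsilon)$ and $W_1=D_1/(1+D_1)$. Then $\Re D_1>-\frac12$, so $|W_1|<1$. For large $\Re z$ we have $W_1=D_1-D_1^2+\cdots$. This is the Laplace transform of a function bounded by
\[
\sum_{j\ge1}\frac{v^{j-1}e^{v/2}}{(j-1)!\,L^j}=L^{-1}e^{(1/2+1/L)v}.
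\]
Hence $W_1((1+2/L)z)$ belongs to $\cS(L)$. The definition of $B$ and the three lines theorem give
\[
|W_1(x+iy)|\le\big(B(x)L^{-2x}\big)^{1/(1+2/L)}=(B(x)+o(1))L^{-2x}.
\]
Therefore $|W(x+iy)|\le((1+6\epsilon)B(x)+8\epsilon+o(1))L^{-2x}$. For small $\epsilon$ this is less than $e^{cx}L^{-2x}=e^{-\Delta x}$.
\end{proof}

Fix these $x$ and $\epsilon$. Call a positive measure $m$ \emph{regular} if its Poisson integral is $\Re\frac{1+W}{1-W}$, as in \eqref{herg}, for an analytic $W$ with $|W(z)|\le e^{-\Delta\Re z}$ when $0<\Re z\le x$. Lebesgue measure is regular, and so are the measures in Lemma 5, by the three lines theorem. For regular $m$, the function $D=W/(1-W)$ and every interval $J$ satisfy
\begin{equation}\label{reg}
|D(z)|\le\frac1{e^{\Delta\Re z}-1}\quad(0<\Re z\le x),\qquad m(J)\ll|J|+\frac1\Delta.
\end{equation}
The second bound comes from \eqref{herg} with $\xi=1/\Delta$.

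Let $J$ be a bounded or unbounded interval and let $0<\xi\le x$. Suppose that $G(w)$ is analytic and $O((1+|w|)^{-2})$ for $\Re w\in\overline J$, $|\Im w|\le\xi$, is real on $J$, and vanishes at the finite endpoints of $J$. Then
\begin{equation}\label{cont}
\int_JG\,(dm-du)=2\Re\int_{\mathcal C}G(w)D(iw)\,dw,
\end{equation}
where $\mathcal C$ is the lower half of the boundary of this region, run from left to right. To prove this, apply Cauchy's theorem to $G(w)D(iw+\eta)$ and let $\eta\to0^+$, using \eqref{herg} and \eqref{reg}.

Now put
\[
\omega(u)=\Big(\frac{\pi u/2x}{\sinh(\pi u/2x)}\Big)^2,\qquad
s(y)=\Big(\frac{\pi/2x}{\cosh(\pi y/2x)}\Big)^2,\qquad
\nu_0(u)=\frac{1-\omega(u)}{u^2}.
\]
Since $\hat s(v)=\pi v/\sinh xv$, the transform of $s*P_x$ is $2\pi|v|\sum_{j\ge1}e^{-2jx|v|}$. Inverting term by term gives
\begin{equation}\label{conv}
(s*P_x)(u)=-\sum_{j\ne0}(u+2ijx)^{-2}=\nu_0(u).
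\end{equation}

\begin{lemma}
Let $\mu$ be as in Lemma 5. There are regular measures $q_y(u)\,du$, for $y\in\mathbb R$, such that the positive function $\nu(u)=\int s(y)P_x(y-u)q_y(u)\,dy$ satisfies
\begin{equation}\label{quad}
\int F\omega\,d\mu+\int F(u)\,u^2\nu(u)\,du=\int F\,du
\end{equation}
for every real entire $F\in L^1(\mathbb R)$ of exponential type at most $\Delta$.
\end{lemma}

\begin{proof}
Let $a_y=e^{\Delta(x+iy)}W(x+iy)$, so that $\sup|a_y|<1$, and put
\[
q_y(u)=\Re\frac{1+a_ye^{-i\Delta u}}{1-a_ye^{-i\Delta u}}=1+2\Re\sum_{j\ge1}a_y^je^{-ij\Delta u}.
\]
This is the density of the regular measure belonging to $a_ye^{-\Delta z}$. For $j\ge1$ the function $e^{-ij\Delta w}F(w)$ lies in the Hardy space $H^1$ of the lower half-plane. There $u^2P_x(y-u)$ is bounded at infinity and has a single pole, at $w=y-ix$. Taking residues and summing over $j$, we get
\[
\int P_x(y-u)\,u^2F(u)(q_y(u)-1)\,du=2\Re\big(w^2F(w)D(x+iy)\big).
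\]
Multiply by $s(y)$ and integrate in $y$. Since $w^2s(y)=-\omega(w)$, we find from \eqref{cont} and \eqref{conv} that
\begin{equation}\label{quad2}
\int u^2F\,(\nu-\nu_0)\,du=-\int\omega F\,d\sigma.
\end{equation}
As $\omega+u^2\nu_0=1$, this is \eqref{quad}.
\end{proof}

We can now prove Theorem 1. If $h>2x$, then $C_\pm(h\Delta/2\pi)=1+O(1/\Delta)$ by \eqref{C}. In this case \eqref{main} follows from the first part of Theorem 2, whose proof uses only the results above.

So let $h=2b\le2x$ and $\lambda=h\Delta/2\pi$. Take $\delta=\ell^{-2}$, and let $\mu$ be the translate of $\mu_t$ that takes $(0,h]$ to $I=(-b,b]$. Since $g=1+O(h^2/\ell^2)$ on $(0,h]$ and $t$ is good,
\[
R(t,h)=\frac L{2\pi}\sigma(I)+O(h^2L/\Delta^2+L^{1/4}).
\]
Write $F(u)=F_\pm(\Delta u/2\pi)=\chi_I(u)\pm Q(u)$. By Lemma 2,
\[
\int Q\,du=\frac{2\pi}\Delta C_\pm(\lambda),\qquad
0\le Q(u)\ll(1+\Delta|u-b|)^{-2}+(1+\Delta|u+b|)^{-2}.
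\]
It is therefore enough to show that
\begin{equation}\label{goal}
\pm\sigma(I)\le\int Q\,du+O(b\Delta^{-2}+\Delta^{-3}).
\end{equation}
By \eqref{quad}, the positive measure $d\tilde\mu=\omega\,d\mu+u^2\nu\,du$ satisfies $\pm(\tilde\mu(I)-h)\le\int Q\,du$. If $b\le1/\Delta$, then $\tilde\mu(I)=\mu(I)+O(\Delta^{-3})$ by \eqref{reg}, and \eqref{goal} follows. From now on let $b>1/\Delta$.

We first estimate $F$ off the real line. The function $e^{-i\Delta w}(w^2-b^2)^2(w-ib)^{-2}F(w)$ is bounded on $\mathbb R$ and has at most polynomial growth in the lower half-plane. So it is bounded there, and is the Poisson integral of its boundary values. The part of this integral coming from $Q$ is $O(\Delta^{-2})$. If $\Im w\le-b/2$, two integrations by parts give the same bound for the part coming from $\chi_I$. Hence
\begin{equation}\label{Fw}
F(w)\ll e^{\Delta|\Im w|}(\Delta|w|)^{-2}\qquad(\Im w\le-b/2).
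\end{equation}

Let $m$ be regular, and let $G$ be analytic for $|\Im w|\le b/2$ and real on $\mathbb R$. If $G\ll b^2$ in this strip, then \eqref{reg}, \eqref{cont} and \eqref{Fw} give
\begin{equation}\label{A}
\int GF\,(dm-du)\ll b\Delta^{-2}.
\end{equation}
If $G(\pm b)=0$ and $G\ll b^2$ in the part of the strip with $|\Re w|\le2b$, then $G(\pm b-i\xi)\ll b\xi$ by Schwarz's lemma. In that case
\begin{equation}\label{B}
\int_IG\,(dm-du)\ll\int_0^{b/2}\frac{b\xi\,d\xi}{e^{\Delta\xi}-1}+\frac{b^3}{e^{\Delta b/2}-1}\ll b\Delta^{-2}.
\end{equation}

One regular measure is the measure $\mu_*$ belonging to
\begin{equation}\label{Wstar}
W_*(z)=(-1)^re^{-\Delta z}\,\frac{1-\alpha'z}{1+\alpha'z},\qquad
\alpha'=\frac{\alpha\Delta}{2\pi}=\frac1b\tan\frac{\pi(r-\lambda)}2.
\end{equation}
Since $W_*(iu)=(-1)^re^{-2i\varphi(\Delta u/2\pi)}$, this measure consists of masses $\frac{2\pi}\Delta\cdot\frac\pi{\varphi'(u_j)}$ at the points $2\pi u_j/\Delta$. Suppose that $G$ satisfies the conditions of both \eqref{A} and \eqref{B}. Then $\int GQ\,(dm-du)\ll b\Delta^{-2}$ for every regular $m$, while $\int GQ\,d\mu_*=0$ by Lemma 2 ii). Consequently
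\begin{equation}\label{GQ}
\int GQ\,dm\ll b\Delta^{-2}\qquad\text{for every regular }m.
\end{equation}
Apply this with $dm=q_y\,du$ and $G(u)=P_x(y-u)G_0(u)$, where
\[
G_0(u)=\frac{2b^2(u^2-b^2)}{u^2+b^2}\le u^2-b^2.
\]
On integrating against $s(y)$ we get
\begin{equation}\label{pos}
\int(u^2-b^2)Q\nu\,du\ge-O(b\Delta^{-2}).
\end{equation}
In the same way, \eqref{A} and \eqref{B} show that each of
\[
b^2\int F(\nu-\nu_0)\,du,\qquad\int_I(u^2-b^2)(\nu-\nu_0)\,du,\qquad\int_I(\omega-\omega(b))\,d\sigma
\]
is $O(b\Delta^{-2})$. Inserting these estimates in \eqref{quad2}, and then using $\mu\ge0$ and \eqref{pos}, we obtain
\begin{align*}
\pm\omega(b)\sigma(I)&=-\int\omega Q\,d\sigma-\int(u^2-b^2)Q(\nu-\nu_0)\,du+O(b\Delta^{-2})\\
&\le\int\big(\omega+(u^2-b^2)\nu_0\big)Q\,du+O(b\Delta^{-2}).
\end{align*}
Finally, $\omega(u)+(u^2-b^2)\nu_0(u)=\omega(b)+b^2(\nu_0(b)-\nu_0(u))$. The last term contributes $O(b\Delta^{-2})$, by \eqref{GQ} for Lebesgue measure. As $\omega(b)\gg1$, this proves \eqref{goal} and Theorem 1.

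\section{Proof of Theorem 2}

Since $c$ may be decreased slightly, it suffices to prove both bounds with an added error $o(L/\Delta^2)$. Keep $x$ and $\epsilon$ from Lemma 5, but now take $\delta=\epsilon$. Write $d\sigma=d\mu_t-du$, and set $\sgn0=-1$.

Let $T(w)=\frac2{\sqrt\pi}\int_0^we^{-u^2}du$, and apply Lemma 1 to $\phi(w)=\frac12(T(w+t)-T(w-t))$. Here $\hat\phi(v)=2e^{-v^2/4}(\sin tv)/v$, so the sum over primes is $O(1)$. By Stirling's formula the whole right side is $2(N(t)-S(t))+O(1)$. As $t$ is good, the left side is
\[
2N(t)+\sum_{\beta=1/2}(\sgn-T)(\gamma-t)+O(L^{1/4}).
\]
Since $\sgn-T$ has integral zero, it follows that
\begin{equation}\label{S}
2S(t)=-\frac L{2\pi}\int\frac{\sgn-T}g\,d\sigma+O(L^{1/4}).
\end{equation}

We use the odd entire function $V$ given for $\Re w>0$ by
\[
1-V(w)=\Big(\frac{\sin\pi w}\pi\Big)^2\Big(\frac1{w^2}-\frac2w+2\sum_{j\ge1}\frac1{(w+j)^2}\Big).
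\]
It satisfies $|\sgn-V|\le K$ on $\mathbb R$ \cite[Lemma 5]{V}. Euler--Maclaurin summation gives $1-V(w)\ll e^{2\pi|\Im w|}(1+|w|)^{-3}$ for $\Re w\ge0$. For $\Delta_1=\Delta+O(1)$ put $V_1(u)=V(\Delta_1u/2\pi)$ and $K_1(u)=K(\Delta_1u/2\pi)$, and write
\[
\frac{\sgn-T}g=(\sgn-V_1)+(V_1-T)+(\sgn-T)\Big(\frac1g-1\Big).
\]

We integrate the three terms against $\sigma$. The second gives $O(\Delta^{-3})$, by \eqref{reg} and \eqref{cont} with $J=\mathbb R$ and $\xi=x$. On each half-line the third extends analytically, with a double zero at $0$. So \eqref{cont} bounds its contribution by
\[
\ll\int_0^x\frac{\xi^2\,d\xi}{e^{\Delta\xi}-1}+e^{-\Delta x}\ll\Delta^{-3}.
\]
The first has Lebesgue integral zero, and its modulus is at most
\[
\omega(u)K_1(u)+O\big(\min(1,u^2)(1+\Delta|u|)^{-3}\big).
\]
By \eqref{reg} and \eqref{S} we conclude that
\begin{equation}\label{S2}
2|S(t)|\le\frac L{2\pi}\int\omega K_1\,d\mu_t+O\Big(\frac{L\log\Delta}{\Delta^3}\Big).
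\end{equation}
With $\Delta_1=\Delta$, Lemma 6 shows that the integral is at most $2\pi/\Delta$. This proves the first assertion.

For \eqref{long}, consider $\bar\mu=\frac12(\mu_t+\mu_{t+h})$. By \eqref{f}, its function $f$ satisfies
\[
|f(v)|\le\frac1{2\pi L}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\hat g(\log n-v)\,\big|\cos(\tfrac12h\log n)\big|+o(X+X^{3/4}).
\]
Let $j\ne0$ be a fixed integer. On RH, Lemma 1 with $\phi(w)=g(w-jh)e^{iv(w-jh)}$ gives
\[
\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+ijh}}\,\hat g(\log n-v)\ll_j\log h+e^{v/2-\delta h^2}.
\]
For any fixed $\eta>0$ this is $o(e^{v/2})$ when $X\ge\eta$. Now approximate $|\cos(\theta/2)|$, whose mean is $2/\pi$, uniformly by trigonometric polynomials. With \eqref{pnt} we obtain
\[
|f(v)|\le\Big(\frac2\pi e^{\epsilon/4}+o(1)\Big)X\qquad(X\ge\eta).
\]
For $X<\eta$, the estimates in the proof of Lemma 3 give $|f(v)|\le3\eta^{1/4}X^{3/4}$. With $\eta$ small, it follows that $\bar\mu\in\cM(\pi L/2,\epsilon)$.

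Lemma 6 therefore applies to $\bar\mu$ with $\Delta_1=\Delta+2\log(\pi/2)$ in place of $\Delta$, and gives $\int\omega K_1\,d\bar\mu\le2\pi/\Delta_1$. Averaging \eqref{S2} over $t$ and $t+h$ yields \eqref{long}.

\section{Proof of Theorem 3}

We construct $W$ and define $\mu$ by \eqref{herg}. If $E$ is the Laplace transform of a measure $m$ on $[0,\infty)$, put $\|E\|=\int e^{-v/2}\,d|m|(v)$. If $W\in\cS(A)$ and $WE$ is analytic and bounded by $1$ for $\Re z>0$, then $WE\in\cS(A/\|E\|)$. In particular, multiplication by $(1+\eta z)^{-1}$ with $\eta>0$ preserves $\cS(A)$.

\begin{lemma}
Let $c<\kappa$. There are $A>0$ and $U\in\cS(A)$, real on the positive axis and analytic at $0$, such that
\[
U(0)=1,\qquad2\log A+U'(0)>c,\qquad U(z)\ll(1+|z|)^{-2}.
\]
We may require in addition either one of the following:

a) $U$ is analytic and $O((1+|z|)^{-2})$ in a half-plane $\Re z>-\eta$, and $|U(iy)|<1$ for $y\ne0$;

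b) $|U(iy)|=1$ for all small real $y$.
\end{lemma}

\begin{proof}
Choose $x_1$ so small that $\kappa+2\log(1-2x_1)>c$. Since $B(x_1)\ge e^{\kappa x_1}$, there is a $W\in\cS(A_1)$ for which $M=|W(x_1)|$ satisfies
\begin{equation}\label{M}
2\log(1-2x_1)+2\log A_1+x_1^{-1}\log M>c.
\end{equation}
After multiplying by $(1+\eta z)^{-1}$ with $\eta$ small, translating and rotating, we may assume that $W(x_1)=M=\max_y|W(x_1+iy)|$. Then
\[
U(z)=W(x_1+(1-2x_1)z)/M
\]
lies in $\cS(A)$ with $A=(1-2x_1)MA_1$, and $U'(0)$ is real. The three lines theorem gives $|W(\xi)|\le M^{\xi/x_1}$ for $0<\xi\le x_1$, with equality at $x_1$. Hence $U'(0)\ge(1-2x_1)x_1^{-1}\log M$, and $2\log A+U'(0)>c$ by \eqref{M}. Replacing $U$ by $\frac12(U(z)+\overline{U(\bar z)})(1+\eta z)^{-2}$ with $\eta$ small, we obtain a).

For b), note that $p(u)=-\log|U(iu)|$ is even, real analytic and $O(u^2)$ near $0$. For small $\theta>0$ put
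\[
E(z)=\exp\Big(\frac1\pi\int_{-\theta}^\theta\frac{p(u)\,du}{z-iu}\Big).
\]
This function is bounded for $\Re z>0$ and continues analytically across $(-i\theta,i\theta)$. Its modulus is $1/|U|$ on that segment and $1$ almost everywhere on the rest of the axis. Also $E(0)=1$, $E'(0)=O(\theta)$ and $\|E\|\le e^{O(\theta^3)}$. So $UE$ has the required properties, with a slightly smaller $A$.
\end{proof}

\begin{lemma}
Fix $\eta>0$ and let $L$ be large. Suppose that $W\in\cS(e^\eta L)$ is real on the positive axis, and that $W(z)\ll e^{-\tau\Re z}(1+|z|)^{-2}$ with $\tau=2\log L+O(1)$. Then \eqref{herg} defines a measure $\mu\in\cM(L)$. If $W$ is analytic at $ib$, where $b>0$, and $W(ib)=1$, then the intervals $I_+=[-b,b]$ and $I_-=(-b,b)$ satisfy
\begin{equation}\label{count}
\mu(I_\pm)-2b=\pm\frac{2\pi}{|W'(ib)|}-4\int_0^\infty\Im D(\xi+ib)\,d\xi,\qquad D=\frac W{1-W}.
\end{equation}
\end{lemma}

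\begin{proof}
Herglotz's theorem gives a positive measure $\mu$. By the decay of $W$, the measure $d\mu-du$ is finite and $D$ is the Laplace transform of its function $f$. Write $D=W+W^2/(1-W)$. Inversion on the line $\Re z=\frac12$ shows that the second term is the transform of a function that is $O(e^{v/2}/L^2)$. Thus $|f(v)|\le e^{v/2}/L$ for $v\ge0$, which gives \eqref{model}.

The masses of $\mu$ at $\pm b$ are $2\pi/|W'(ib)|$. As $\xi\to0^+$, the integral $\int_{-b}^b2\Re D(\xi+iy)\,dy$ tends to the mean of the two numbers $\mu(I_\pm)-2b$. Moving the segment of integration to the right gives \eqref{count}.
\end{proof}

To prove (i), take $U$ as in Lemma 7 b). Near $0$ we have $U(z)U(-z)=1$, so $\log U(z)=z\,l(z^2)$, where $l$ is real analytic and $l(0)=U'(0)$. Let $b=h/2$, let $W_*$ be given by \eqref{Wstar}, and put
\[
W(z)=W_*(z)\,U(z)\,e^{-l(-b^2)z},\qquad\tau=\Delta+l(-b^2).
\]
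As $r-\lambda$ is fixed, the factor $(1-\alpha'z)/(1+\alpha'z)$ is either identically $1$ or has norm $1+2/(1+\alpha'/2)=1+O(b)$. So $W\in\cS(A')$ with
\[
2\log A'=2\log L+(2\log A+U'(0)-c)+O(b),
\]
and Lemma 8 applies when $b$ is small. Formula \eqref{count} holds for $\mu_*$ too, with the same proof and with $D_*=W_*/(1-W_*)$. In that case its left side is $\pm\frac{2\pi}\Delta C_\pm(\lambda)$. We compare the two right sides.

Near $0$ we have $W=W_*e^\psi$, where $\psi(z)=z(l(z^2)-l(-b^2))$. For $\xi$ less than a small constant,
\[
\psi(\xi+ib)=a\xi+O(\xi^2),\qquad a\text{ real},\quad a\ll b^2.
\]
Write $W_*(\xi+ib)=e^{-Y(\xi)}$ with $Y(0)=0$. Then $\Re Y\ge\Delta\xi$ and $Y'(0)$ is real. Since $b\gg1/\Delta$, we have $Y''\ll\Delta^2$, and so $\Im Y\ll\Delta^2\xi^2$. The first terms in \eqref{count} differ by $O(b^2\Delta^{-2})$. For the second terms we use
\begin{equation}\label{diff}
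D-D_*=\int_0^1\frac{\psi\,d\theta}{4\sinh^2\frac12(Y-\theta\psi)}.
\end{equation}
For $\xi\le1/\Delta$, the factor multiplying $\psi$ is $O((\Delta\xi)^{-2})$ and its imaginary part is $O((\Delta\xi)^{-1})$. For $\xi\ge1/\Delta$ it is $O(e^{-\Delta\xi/2})$. Hence
\[
\Im(D-D_*)(\xi+ib)\ll(b^2\Delta^{-1}+\Delta^{-2})e^{-\Delta\xi/4}.
\]
This also holds for $\xi\gg1$, where $D$ and $D_*$ are $O(e^{-\Delta\xi/2})$. Therefore
\[
\mu(I_\pm)-h=\pm\frac{2\pi}\Delta C_\pm(\lambda)+O(b^2\Delta^{-2}+\Delta^{-3}),
\]
which proves (i).

For (ii), take $\eta>0$ and $U$ as in Lemma 7 a) such that $2\log(2A/\pi)+U'(0)>c+5\eta$. A suitably scaled Fej\'er mean of $\sgn\cos\theta$ is a real even trigonometric polynomial $\sum_ja_je^{ij\theta}$ with $a_{\pm1}=1$, with $|a_j|\le\frac13$ for all other $j$, and with maximum modulus as near to $\pi/2$ as we please. Put
\[
U_H(z)=M_H^{-1}\sum_ja_jU(z-ijH),
\]
where $M_H$ is the maximum modulus of the sum on the imaginary axis. As $H\to\infty$ we have $M_H\to1$, and the maximum is attained at points $\pm ib$ with $b=H+o(1)$. The number $d=-U_H'(ib)/U_H(ib)$ is real and tends to $-U'(0)$. The function $k(v)$ belonging to $U$ has been multiplied by $M_H^{-1}\sum a_je^{ijHv}$. Hence, for each large $H$, we have $U_H\in\cS(A')$ with $2\log A'-d>c+4\eta$.

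Fix such an $H$ with $2\pi/b<\eta$. We can then choose $\tau$ so that $W(z)=e^{-\tau z}U_H(z)$ satisfies $W(ib)=1$ and
\[
\Delta-2\eta\le\tau+d\le\Delta-\eta.
\]
It follows that $W\in\cS(e^\eta L)$, so Lemma 8 applies. For small $\xi$ we have $W(\xi+ib)=\exp(-(\tau+d)\xi+O(\xi^2))$. The argument of \eqref{diff}, with the real function $Y=(\tau+d)\xi$, shows that the integral in \eqref{count} is $O(\Delta^{-3})$. Thus
\[
\mu([-b,b])-2b\ge\frac{2\pi}{\Delta-\eta}+O(\Delta^{-3})>\frac{2\pi}\Delta
\]
for large $L$. This proves (ii).

\begin{thebibliography}{99}

\bibitem{CCLM} E. Carneiro, V. Chandee, F. Littmann and M. B. Milinovich, \emph{Hilbert spaces and the pair correlation of zeros of the Riemann zeta-function}, J. Reine Angew. Math. \textbf{725} (2017), 143--182; arXiv:1406.5462.

\bibitem{CCM} E. Carneiro, V. Chandee and M. B. Milinovich, \emph{Bounding $S(t)$ and $S_1(t)$ on the Riemann hypothesis}, Math. Ann. \textbf{356} (2013), 939--968.

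\bibitem{CChM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Bandlimited approximations and estimates for the Riemann zeta-function}, Publ. Mat. \textbf{63} (2019), 601--661.

\bibitem{CMQR} E. Carneiro, M. B. Milinovich, E. Quesada-Herrera and A. P. Ramos, \emph{Fourier optimization, the least quadratic non-residue, and the least prime in an arithmetic progression}, preprint, 2024.

\bibitem{CG} A. Chirre and F. Gon\c calves, \emph{Bounding the log-derivative of the zeta-function}, Math. Z. \textbf{300} (2022), 1041--1053.

\bibitem{DYZZ} Z. Dong, Q. Yang, S. Zhao and G.-L. Zhou, \emph{Small values of zeta and $L$-functions for $1/2<\sigma\le1$}, arXiv:2612.28127.

\bibitem{DL} D. L. Donoho and B. F. Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. \textbf{52} (1992), 577--591.

\bibitem{GG} D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. London Math. Soc. \textbf{39} (2007), 482--486.

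\bibitem{L} J. E. Littlewood, \emph{On the zeros of the Riemann zeta-function}, Proc. Cambridge Philos. Soc. \textbf{22} (1924), 295--318.

\bibitem{Li} F. Littmann, \emph{Quadrature and extremal bandlimited functions}, SIAM J. Math. Anal. \textbf{45} (2013), 732--747.

\bibitem{O} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{U} D. Ulmer, \emph{Elliptic curves with large rank over function fields}, Ann. of Math. (2) \textbf{155} (2002), 295--315.

\bibitem{V} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\end{thebibliography}

\end{document}
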